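# A short proof of the Darboux theorem for relative Calabi–Yau structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Liu proved that a morphism of complete dg algebras in non-positive degrees is weakly equivalent to a Ginzburg–Lazaroiu morphism if and only if it is relative Calabi–Yau and a certain kernel is Lagrangian and satisfies a degree bound. We give a short proof. We replace the morphism by an inclusion of tensor algebras and use one induction to choose how to cancel the contractible generators of the target. The proof does not use Van den Bergh's absolute theorem, which it contains. It also shows that the Lagrangian condition is automatic, and it gives a normal form without the degree bound.

## 1. Introduction

Let $k$ be a field of characteristic $0$ and let $l=\bar l\times l_B$ be a finite-dimensional semisimple $k$-algebra. Write $\bar e$ and $e$ for the units of the two factors. Let $A$ and $B$ be complete pseudocompact dg algebras in degrees $\le 0$, augmented over $l$ and $l_B$ respectively. Let $f\colon B\to A$ be a morphism compatible with the augmentations and with the inclusion $l_B\to l$, so that $f(1)=e$. Fix $d\ge2$ and put
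$$K(f)=\ker\big(\Sigma^{-1}\mathbb D\operatorname{Ext}^*_B(l_B,l_B)\to\Sigma^{-1}\mathbb D\operatorname{Ext}^*_A(l,l)\big),$$
where $\mathbb D$ is the $k$-dual. If $B$ is Calabi–Yau, Serre duality gives a symplectic form on the source of this map.

**Theorem A** (Keller–Liu [KL, Theorem 4.3.1]). *The following are equivalent.*

1. *$f$ is weakly equivalent to a $d$-dimensional Ginzburg–Lazaroiu morphism whose potentials contain only cubic and higher terms.*
2. *$f$ carries a relative $d$-Calabi–Yau structure, and $K(f)$ is Lagrangian and concentrated in degrees $\le\frac{3-d}{2}$.*

In §3 we define *standard morphisms*, which are Ginzburg–Lazaroiu morphisms without the degree restriction. We prove the following statement, which contains Theorem A.

**Theorem B.** *The morphism $f$ carries a relative $d$-Calabi–Yau structure if and only if it is weakly equivalent to a standard morphism $\gamma$ of dimension $d$. In that case $K(f)$ is Lagrangian. It lies in degrees $\le\frac{3-d}2$ if and only if $\gamma$ is a Ginzburg–Lazaroiu morphism.*

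**Previous work.** The case $B=0$ is due to Van den Bergh [VdB]. Relative Calabi–Yau structures were developed by Brav and Dyckerhoff [BD]. Yeung [Y] constructed them on a class of uncompleted Ginzburg–Lazaroiu morphisms. The commutative analogue of Theorem A is due to Joyce and Safronov [JS]. A related result of Kontsevich, Takeda and Vlassopoulos [KTV] produces pre-Calabi–Yau structures from noncommutative Lagrangians.

To my knowledge, the only proof of Theorem A is the one in [KL]. It makes both algebras minimal and applies Van den Bergh's theorem to $B$. It then uses:

- the induced right Calabi–Yau structure on module categories;
- a homotopy transfer computation with $A_\infty$-modules, to prove non-degeneracy;
- the Calabi–Yau structure on the cofibre of $f$;
- a Darboux induction, followed by a separate homotopy of $f$;
- the calculus of double Poisson brackets.

**What is new.** Of these ingredients we keep only a Darboux induction. We make $B$ a subalgebra of $A$, at the price of contractible pairs of generators $(P,\partial P)$ in $A$. The Calabi–Yau condition then says directly that a certain quadratic tensor is non-degenerate. This tensor pairs $P$ with the frozen arrows $F$. Changing $P$ therefore removes the error terms that otherwise require a homotopy of $f$, and dividing by $(P,\partial P)$ gives the normal form. The same proposition, applied to $0\subset B$, normalises $B$. A single non-degeneracy criterion serves for both implications.

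Two devices come from [VdB] and also appear in [KL]: taking a cyclic cycle as a generator, and recovering a potential from cyclic symmetry. Formal noncommutative Darboux arguments go back to Kontsevich [K]. From [KL] we use only definitions and sign conventions.

## 2. Conventions and background

### Tensors

Bimodules are graded pseudocompact $l$-bimodules, and we regard $l_B$-bimodules as $l$-bimodules. Maps are continuous, subobjects are closed, and $\otimes$ is the completed tensor product over $l$. The Koszul sign rule is in force. Since $l^e$ is semisimple, every subbimodule has a complement.

Fix a trace on $l$, with Casimir element $\sigma'\otimes\sigma''$. We identify $M_l=M/[l,M]$ with the space of $l$-central elements of $M$ by the natural bijection $m\mapsto\sigma'm\sigma''$ [VdB, §5]. Put $L\odot M=(L\otimes M)_l$.

For finite-dimensional $L$ and $M$, a tensor $\rho\in L\odot M$ is *non-degenerate* if the induced map $M^*=\operatorname{Hom}_{l^e}(M,l^e)\to L$ is bijective. Equivalently, for every bimodule $Y$,
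$$\operatorname{Hom}_{l^e}(M,Y)\to L\odot Y,\qquad g\mapsto(1\otimes g)\rho\qquad\text{is bijective.}\tag{1}$$

Write $T(W)=\prod_{n\geq 0} W^{\otimes n}$, and write $\mathfrak m$ for the augmentation ideal. Any lift of $\mathfrak m/\mathfrak m^2$ to $\mathfrak m$ freely generates $T(W)$.

Let $\tau$ act on $\mathfrak m_l$ by moving the first letter of a word to the end. The *sums of commutators* are the elements of $(1-\tau)\mathfrak m_l$. The quadratic ones are the antisymmetric tensors. A *potential* is an element of $\operatorname{Tr}\mathfrak m=\mathfrak m_l/(1-\tau)\mathfrak m_l$. As $\operatorname{char}k=0$, the map $\operatorname{sym}$, equal to $1+\tau+\dots+\tau^{n-1}$ in length $n$, identifies potentials with $\ker(1-\tau)$.

Let $W=N\oplus W'$, let $\eta\in N\odot N$ be non-degenerate and antisymmetric, and let $w$ be a potential. The necklace bracket $\{w,-\}_\eta$ is the derivation that vanishes on $W'$ and is determined on $N$, through (1), by
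$$-(1\otimes\{w,-\}_\eta)\,\eta=\text{the part of }\operatorname{sym}w\text{ with first letter in }N.\tag{2}$$
This is the usual description by cyclic derivatives, with the signs of [KL, §4.2].

### Homological background

Differentials of algebras are written $\partial$. A dg algebra is *quasi-free* if it has the form $(T(W),\partial)$. The linear part of $\partial$ is then written $\delta\colon W\to W$.

Let $\operatorname{Bar}A=\prod_{n\ge0}(\Sigma\mathfrak m)^{\otimes n}$ be the bar construction, with differential $b$. It computes $l\otimes_A^{\mathbf L}l$, whose homology is $\mathbb D\operatorname{Ext}_A^*(l,l)$. Let $\operatorname{Cyc}A\subset(\operatorname{Bar}A)_l$ be the subcomplex of cyclically invariant tensors of positive length. We use four general facts.

**(F1)** A morphism of complete dg algebras in degrees $\le0$ is a weak equivalence if and only if it is a quasi-isomorphism. The bar–cobar resolution $\Omega\operatorname{Bar}A\to A$ is a natural quasi-free resolution. See [VdB, Appendix A] and [LH, §1.3].

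**(F2)** The reduced periodic cyclic homology of such an algebra vanishes. This is Goodwillie's theorem in the form [VdB, Theorem 9.1].

**(F3)** The norm map identifies $\operatorname{Cyc}A$ with the shifted Connes complex of $\mathfrak m$. Thus $H^{-n}\operatorname{Cyc}A=HC^{\rm red}_{n-1}(A)$. Connes' operator is the map $c\mapsto1\otimes c$ into the normalised Hochschild complex $A\odot\operatorname{Bar}A$. See [Lo, §§2.1–2.2].

**(F4)** If $A=T(W)$ is quasi-free, the natural projections
$$\operatorname{Bar}A\to E_A:=l\oplus\Sigma(W,\delta),\qquad\operatorname{Cyc}A\to\Sigma\operatorname{Tr}\mathfrak m$$
are quasi-isomorphisms. Filtering by word length and then by bar length reduces this to the case $\partial=0$. That case is the classical computation of Tor and of cyclic homology for a tensor algebra [Lo, §3.1].

Put $C=\operatorname{cone}(A\otimes^{\mathbf L}_BA\to A)$, and let $\vee$ denote the derived bimodule dual. For smooth $A$ and $B$, a *relative $d$-Calabi–Yau structure* on $f$ is a class in relative negative cyclic homology $HN_d(A,B)$ whose Hochschild class is non-degenerate. This means that its images in $H^{1-d}(B\otimes^{\mathbf L}_{B^e}B)$ and $H^{-d}(A\otimes^{\mathbf L}_{A^e}C)$ define isomorphisms
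$$\Sigma^{d-1}B^\vee\to B,\qquad\Sigma^dC^\vee\to A.\tag{3}$$
These give two of the three components of the morphism of triangles in [KL, §3.5], so the third is then invertible too. The existence of such a structure and the space $K(f)$ are invariant under weak equivalence.

## 3. Standard morphisms

Consider the following data.

- A finite-dimensional $l_B$-bimodule $F$ in degrees $[3-d,0]$. Put $R=\Sigma^{d-3}\operatorname{Hom}_k(F,k)$. Let $\rho\in F\odot R$ be the canonical non-degenerate tensor of degree $3-d$, and put $\eta_B=(1-\tau)\rho$.
- A finite-dimensional $l$-bimodule $N$ in degrees $[2-d,0]$, with a non-degenerate antisymmetric tensor $\eta\in N\odot N$ of degree $2-d$.
- A potential $w_B$ on $F\oplus R$ of degree $4-d$ and a potential $w_A$ on $F\oplus N$ of degree $3-d$, both with only cubic and higher terms.

With $l$-central variables $z_B$ and $z_A$ of degrees $2-d$ and $1-d$, define
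$$\gamma\colon\ \Pi=T_{l_B}(F\oplus R\oplus l_Bz_B)\longrightarrow\Gamma=T_l(F\oplus N\oplus\bar lz_A)$$
and derivations $\partial$ of degree $1$ as follows:
$$
\begin{array}{llll}
\text{in }\Pi: & \partial=\{w_B,-\}_{\eta_B}\text{ on }F\oplus R, & & \partial z_B=\eta_B;\\
\gamma: & \gamma=\mathrm{id}\text{ on }F, & \gamma=-\{w_A,-\}_{\eta_B}\text{ on }R, & \gamma z_B=e\eta;\\
\text{in }\Gamma: & \partial=\gamma\partial\text{ on }F, & \partial=\{w_A,-\}_\eta\text{ on }N, & \partial z_A=\bar e\eta.
\end{array}
$$
We call $\gamma$ *standard* if the master equations hold:
$$\{w_B,w_B\}_{\eta_B}=0,\qquad S:=\gamma(w_B)+\tfrac12\{w_A,w_A\}_\eta=0.\tag{4}$$

Suppose that $F$ lies in degrees $\ge\frac{3-d}2$, or equivalently that $R$ lies in degrees $\le\frac{3-d}2$. For degree reasons $w_B=w_0+w_1$, where each word of $w_i$ has $i$ letters in $R$. Hence $\partial F\subset T(F)$ in $\Pi$, and
$$\gamma(w_B)=w_0-\{w_A,w_1\}_{\eta_B}=w_0+\{w_B,w_A\}_{\eta_B}.$$
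So $S=0$ says that $w_B+\{w_B,w_A\}_{\eta_B}+\frac12\{w_A,w_A\}_\eta$ vanishes modulo $R$. Therefore *the standard morphisms with $F$ in degrees $\ge\frac{3-d}2$ are exactly the Ginzburg–Lazaroiu morphisms of [KL, §4.2] whose potentials have only cubic and higher terms.*

**Lemma 1.**

(a) *Let $F,N,\eta$ be as above. Suppose that the graded algebras $\Pi,\Gamma$ are given differentials without linear terms. Let $\gamma\colon\Pi\to\Gamma$ be an augmented dg morphism such that*
$$\gamma|_F=\mathrm{id},\qquad\gamma(R)\subset\mathfrak m^2,\qquad\partial z_B=\eta_B,\qquad\partial z_A+\gamma z_B=\eta.$$
*Then $\gamma$ is standard for suitable $w_A,w_B$.*

(b) *For given $w_A,w_B$, the defining formulas above give a morphism of dg algebras if and only if (4) holds.*

*Proof.* By (2), the defining formulas that involve brackets are equivalent to
$$\operatorname{sym}w_B=-(1\otimes\partial)\eta_B,\qquad\operatorname{sym}w_A=(1\otimes\gamma)\rho-(1\otimes\partial)\eta.\tag{5}$$
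By antisymmetry of $\eta_B$ and $\eta$, the operator $1-\tau$ sends the right-hand sides to $-\partial\eta_B$ and $\gamma\eta_B-\partial\eta$. So the right-hand sides are $\tau$-invariant if and only if
$$\partial\eta_B=0,\qquad\partial\eta=\gamma\eta_B.\tag{6}$$

(a) Applying $\partial$ to the last two hypotheses gives (6). Hence (5) defines potentials with only cubic and higher terms. For degree reasons $w_B$ does not involve $z_B$, and $w_A$ does not involve $z_A$. Multiplying the last hypothesis by $e$ and by $\bar e$ gives the formulas for $\gamma z_B$ and $\partial z_A$. The master equations follow from (b).

(b) Here (5) holds, and hence so does (6). This gives $\partial^2z_B=0$, $\partial^2z_A=0$ and $\partial\gamma z_B=\gamma\partial z_B$. For the other generators we claim that
$$\operatorname{sym}S=\big(1\otimes(\partial\gamma-\gamma\partial)\big)\rho-(1\otimes\partial^2)\eta.\tag{7}$$

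Adjoin to $T(F\oplus N)$ a copy $v'$ of each generator $v$, with $\partial v'=0$. Let $X$ be the derivation of degree $0$ with $Xv=v'$ and $Xv'=0$. Write $\langle Y,Z\rangle_\rho$ for the class of $(Y\otimes Z)\rho$ modulo commutators, and likewise for $\eta$ and $\eta_B$. By (5), every derivation $Y$ satisfies
$$Yw_A=\langle Y,\gamma\rangle_\rho-\langle Y,\partial\rangle_\eta.$$
In particular $\{w_A,w_A\}_\eta=-\langle\partial,\partial\rangle_\eta$. Together with the first equation of (5), this gives
$$\tfrac12X\{w_A,w_A\}_\eta=-\langle\partial,X\partial\rangle_\eta,\qquad X\gamma(w_B)=-\langle X\gamma,\gamma\partial\rangle_{\eta_B}=\langle\partial,X\gamma\rangle_\rho-\langle X,\gamma\partial\rangle_\rho.$$
Next, expand $X(\partial w_A)-\partial(Xw_A)=[X,\partial]w_A$ using the formula for $Yw_A$. The terms with $X\partial$ or $\partial X$ in the first slot cancel, leaving
$$\langle\partial,X\gamma\rangle_\rho-\langle\partial,X\partial\rangle_\eta=\langle X,\partial\gamma\rangle_\rho-\langle X,\partial^2\rangle_\eta.$$
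Therefore $XS=\langle X,\partial\gamma-\gamma\partial\rangle_\rho-\langle X,\partial^2\rangle_\eta$. Rotating the unique primed letter of each word to the front gives (7).

By (1) and (7), $S=0$ if and only if $\partial\gamma=\gamma\partial$ on $R$ and $\partial^2=0$ on $N$. The case $F=0$ of (7), applied with $(F\oplus R,\eta_B,w_B)$ in place of $(N,\eta,w_A)$, shows that $\{w_B,w_B\}_{\eta_B}=0$ if and only if $\partial^2=0$ on $F\oplus R\subset\Pi$. These conditions imply $\partial^2=\gamma\partial^2=0$ on $F\subset\Gamma$. ∎

## 4. Relative minimal models

Call an inclusion of quasi-free algebras $T_{l_B}(V)\subset T_l(W)$, with $W=V\oplus U$, *relatively minimal* if $\delta V=0$ and $\delta U\subset V$. The following lemma is a version of the familiar theory of minimal models.

**Lemma 2.**

(a) *Let $A=T(W)$ be quasi-free, and let $\delta$ be injective on $P\subset W$. Then $A\to A/(P,\partial P)$ is a quasi-isomorphism onto a quasi-free algebra with generators $W/(P\oplus\delta P)$.*

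(b) *Every $f$ is weakly equivalent to a relatively minimal inclusion. If $A$ and $B$ are smooth, then $V$ and $U$ are finite-dimensional.*

*Proof.* (a) We have $P\cap\delta P=0$, so $P\oplus\partial P$ is part of a system of free generators. On the associated graded for the complete $\mathfrak m$-adic filtration, the map becomes $T(W,\delta)\to T(W/(P\oplus\delta P),\delta)$. This is a quasi-isomorphism because $P\oplus\delta P$ is acyclic.

(b) Let $k[\epsilon]$ be the acyclic algebra with $|\epsilon|=-1$, $\epsilon^2=0$ and $\partial\epsilon=1$. Replace $\mathfrak m_A$ by $\mathfrak m_A\times(\mathfrak m_B\otimes_kk[\epsilon])$, and replace $f$ on $\mathfrak m_B$ by $x\mapsto(fx,x)$. This makes $f$ injective without changing its weak equivalence class. Applying $\Omega\operatorname{Bar}$ gives an inclusion $T(V)\subset T(W)$ with $V\subset W$.

Apply (a) in both algebras to a complement of $\ker(\delta|_V)$ in $V$. The map on generators stays injective, and now $\delta V=0$. Then apply (a) in the target to a complement $P$ of $\delta^{-1}(V)$ in $W$. Since $V\cap(P\oplus\delta P)=0$, the map on generators again stays injective, and now $\delta W\subset V$.

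If $A$ and $B$ are smooth, then $H(W)$ and $H(V)=V$ are finite-dimensional by (F4). Hence so is $U\cong H(W/V)$. ∎

## 5. The non-degeneracy criterion

Let $f\colon B=T(V)\to A=T(W)$ be any morphism of quasi-free algebras in degrees $\leq 0$, with $V$ and $W$ finite-dimensional. Both algebras are smooth. Indeed, in the resolution $0\to A\otimes W\otimes A\to A\otimes A\to A\to0$, filtering $W$ by degree shows that the first term is perfect. Let $\phi\colon E_B\to E_A$ be the map induced by $f$.

Call a pair of $l$-central elements $z\in\mathfrak m_A^{1-d}$ and $z_B\in\mathfrak m_B^{2-d}$ (superscripts denoting degrees here) *admissible* if
$$\mu=\partial z+fz_B\qquad\text{and}\qquad\mu_B=\partial z_B$$
are sums of commutators. Write $x^{(n)}$ for the part of $x$ of word length $n$, and put
$$\theta=1\otimes sz^{(1)}+sz^{(1)}\otimes1+(s\otimes s)\mu^{(2)}\in E_A\odot E_A.$$
Define $\theta_B\in E_B\odot E_B$ in the same way from $z_B$ and $\mu_B$. These tensors do not depend on the choice of generators.

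**Lemma 3.** *The morphism $f$ carries a relative $d$-Calabi–Yau structure if and only if, for some admissible pair, both classes*
$$[\theta_B]\in H(E_B)\odot H(E_B),\qquad\Theta=[\theta,(\phi\otimes1)\theta_B]\in H(E_A)\odot H(\operatorname{cone}\phi)$$
*are non-degenerate.*

*Proof.* By (F2), and since $HN_d(l,l_B)=0$, the map $HC^{\rm red}_{d-1}(A,B)\to HN_d(A,B)$ is surjective. By (F3), the Hochschild classes to be tested are therefore the classes $[1\otimes c,1\otimes c_B]$, where $c\in\operatorname{Cyc}A$ has degree $-d$, $c_B\in\operatorname{Cyc}B$, and
$$bc=fc_B,\qquad bc_B=0.$$

Expand by bar length:
$$c=sz+(s\otimes s)\tilde\mu+\cdots,\qquad c_B=sz_B+(s\otimes s)\tilde\mu_B+\cdots.$$
Cyclic invariance makes $\tilde\mu\in\mathfrak m_A\odot\mathfrak m_A$ and $\tilde\mu_B$ antisymmetric. In bar length one, the cycle equations say that multiplication sends $\tilde\mu$ to $\partial z+fz_B$ and $\tilde\mu_B$ to $\partial z_B$. So $(z,z_B)$ is admissible.

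Conversely, an admissible pair is a relative cycle for $\operatorname{Tr}\mathfrak m_B\to\operatorname{Tr}\mathfrak m_A$. By (F4) it comes from some $(c,c_B)$, up to sums of commutators. These can be absorbed by adding the relative boundary of invariant tensors of bar length two. So every admissible pair occurs.

It remains to test (3). By Nakayama's lemma, applied to the top homology of the cone, a morphism of perfect $A$-bimodules is invertible if and only if it becomes so under $l\otimes_A^{\mathbf L}-\otimes_A^{\mathbf L}l$. This reduction commutes with duals of perfect bimodules. It sends $A$ to $\operatorname{Bar}A$ and $C$ to $\operatorname{cone}(\operatorname{Bar}B\to\operatorname{Bar}A)$. The analogous statements hold over $B$.

Let $\mathcal R=A\otimes\operatorname{Bar}A\otimes A$ be the bar resolution. The natural quasi-isomorphism from the Hochschild complex to $\mathcal R\otimes_{A^e}\mathcal R$ is induced by deconcatenation $\Delta$. Hence $1\otimes c$ reduces to $\Delta c\in\operatorname{Bar}A\odot\operatorname{Bar}A$. The projection to $E_A\odot E_A$ sends $\Delta c$ to $\theta$, since terms of bar length at least three map to zero. Likewise $\Delta c_B$ goes to $\theta_B$.

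All these maps are strictly natural in the algebra. So $[\theta_B]$ and $\Theta$ are well defined, and by (F4) they describe the reductions of the two maps (3). ∎

## 6. The normal form

In the next proposition we allow $l_B=0$ and $B=0$. In that case we also allow $d=1$.

**Proposition 4.** *Let $B=T(V)\subset A=T(W)$ be relatively minimal, with $W=V\oplus U$ finite-dimensional. Let $(z,z_B)$ be an admissible pair with $\Theta$ non-degenerate. Suppose that $B$ is already in normal form:*
$$V=V'\oplus l_Bz_B,\qquad l_Bz_B\cong\Sigma^{d-2}l_B,\qquad V'\text{ lies in degrees}>2-d,\qquad\partial z_B\in V'\odot V'.$$
*Then there are a decomposition $V'=F\oplus R$ and a surjective quasi-isomorphism $A\to\Gamma=T(F\oplus N\oplus\bar lz_A)$, sending $z$ to $z_A$, such that the composite $\gamma\colon B\to\Gamma$ satisfies the hypotheses of Lemma 1(a). If $B=0$, then $A\to\Gamma$ is an isomorphism.*

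*Proof.* **Step 1: the generators.** The cone of $\phi$ is quasi-isomorphic to $E_A/E_B=\bar l\oplus\Sigma U$, which has zero differential. Thus $\Theta$ is the class of the image of $\theta$, and it lies in
$$(l\oplus\Sigma H(W))\odot(\bar l\oplus\Sigma U).$$
It has degree $-d$, and both factors lie in degrees $\le0$. Reading non-degeneracy degree by degree, we find:

- $U$ lies in degrees $\ge1-d$;
- $1\otimes z^{(1)}\in l\odot U^{1-d}$ is non-degenerate;
- the image of $\mu^{(2)}$ in $W\odot U$ is a cycle for $\delta\otimes1$, with non-degenerate class in $H^{>1-d}(W)\odot U^{>1-d}$.

By (1), the second statement says that $a\mapsto az^{(1)}$ is a bijection $l\to U^{1-d}$. So we may choose the generators with $U^{1-d}=lz$. Since $\mu$ has no linear term, $\delta z=-z_B$.

Write $U^{>1-d}=N\oplus P$, where $N$ is the kernel of $\delta$. Put
$$R=\delta P\subset V',\qquad K=\delta W=R\oplus l_Bz_B.$$
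Then $H^{>1-d}(W)=N\oplus V/K$.

By the cycle condition, $\mu^{(2)}$ has no component in $P\odot(N\oplus P)$. By antisymmetry it has none in $N\odot P$. Let $\eta$ and $\pi$ be its components in $N\odot N$ and $V\odot P$. The bijection $N^*\oplus P^*\to N\oplus V/K$ is thus block triangular. Its block $\eta\colon N^*\to N$ is surjective, hence bijective by dimension. So the block $P^*\to V/K$ is bijective too.

Let $F$ be the image of $\pi\colon P^*\to V$. Then $V=F\oplus K$ and $V'=F\oplus R$, and $\pi\in F\odot P$ is non-degenerate. The quadratic part of the equation $\partial z_B=\partial\mu$ reads
$$\partial z_B=(1-\tau)\rho,\qquad\text{where }\rho=(1\otimes\delta)\pi\in F\odot R.$$
The tensor $\rho$ is non-degenerate. By (1), we may identify $R$ with $\Sigma^{d-3}\operatorname{Hom}_k(F,k)$ so that $\rho$ is the canonical tensor.

**Step 2: the quadratic terms.** Put $q=\eta+(1-\tau)\pi$. From now on $B$, $z$ and $\mu$ stay fixed. We only replace the generators $N\oplus P$ by their images under $1+g$, for maps $g\colon N\oplus P\to\mathfrak m$ of degree $0$, transporting $\eta$ and $\pi$ along. This adds to $q$ the element
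$$(1-\tau)(1\otimes g)(\eta+\pi)+(g\otimes g)\eta.\tag{8}$$
The tensor $\eta+\pi\in(N\oplus F)\odot(N\oplus P)$ is non-degenerate. By (1), as $g$ ranges over the maps into a subbimodule $Y$, the element $(1\otimes g)(\eta+\pi)$ ranges over all elements of $(N\oplus F)\odot Y$ of degree $2-d$.

The antisymmetric tensor $\mu^{(2)}-q$ lies in $(1-\tau)(N\odot V)+V\odot V$. A map $g\colon N\to V$ removes the first summand. What remains lies in $(1-\tau)(F\odot V)+K\odot K$, and a map $g\colon P\to V$ again removes the first summand. These changes do not affect $\delta$, because $\delta V=0$. So we may assume that
$$\mu^{(2)}-q\in K\odot K.\tag{9}$$

**Step 3: the induction.** Let $I$ be the ideal generated by $P\oplus l_Bz$ and $\partial(P\oplus l_Bz)$. The map $\delta$ sends $P\oplus l_Bz$ bijectively onto $K$. Hence $K\subset I+\mathfrak m^2$, and the generators of $I$ together with $F\oplus N\oplus\bar lz$ freely generate $A$. In particular
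$$A=A_0\oplus I,\qquad A_0=T(F\oplus N\oplus\bar lz).$$
Put
$$J=I^2+(I\cap\mathfrak m^3)=I^2+I\mathfrak m^2+\mathfrak mI\mathfrak m+\mathfrak m^2I.$$
If $g$ takes values in $\mathfrak m^{n-1}$ with $n\ge3$, the change of generators leaves $I$ unchanged modulo $\mathfrak m^{n-1}$. It therefore leaves $J$ unchanged modulo $\mathfrak m^{n+1}$.

We arrange successively, for $n\ge3$, that
$$\mu-q\in J+\mathfrak m^n.\tag{$10_n$}$$
For $n=3$ this follows from (9).

Assume $(10_n)$, and let $r$ be the component of $\mu-q$ in $A_0$. Then $r\in\mathfrak m^n$, and
$$\mu-q-r\in I\cap(J+\mathfrak m^n)=J.$$
The projection to $A_0$ is an algebra map, so $r$ is a sum of commutators in $A_0$. It has degree $2-d$, so it does not involve $z$. Hence $r=(1-\tau)y$ for some $y\in(N\oplus F)\odot\mathfrak m^{n-1}$.

Choose $g\colon N\oplus P\to\mathfrak m^{n-1}$ with $(1\otimes g)(\eta+\pi)=y$. By (8), this changes $q$ to $q+r$ modulo $\mathfrak m^{2n-2}\subset\mathfrak m^{n+1}$. So $(10_{n+1})$ holds for the new generators.

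The changes of generators converge. The limit differs from the $n$-th stage by a map into $\mathfrak m^{n-1}$, so it satisfies $(10_n)$ for every $n$. Since $I$ is closed, we obtain $\mu-q\in I$.

Put $\Gamma=A/I$. By Lemma 2(a), $A\to\Gamma$ is a quasi-isomorphism, and $\Gamma\cong A_0$ as a graded algebra. The element $z$ maps to $z_A=\bar ez$, and $q$ maps to $\eta$. Therefore
$$\partial z_A+\gamma z_B=\eta.$$
The map $\gamma$ is the identity on $F$. Since $R\subset\delta W\subset I+\mathfrak m^2$, the differential of $\Gamma$ has no linear terms and $\gamma(R)\subset\mathfrak m^2$. Finally, if $B=0$, then $P=0$ and $I=0$. ∎

## 7. Proof of Theorems A and B

**Calabi–Yau implies standard.** By Lemma 2(b), we may assume that $f$ is a relatively minimal inclusion with finite-dimensional spaces of generators. Lemma 3 gives an admissible pair $(z,z_B)$ with $[\theta_B]$ and $\Theta$ non-degenerate.

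Apply Proposition 4 to $0\subset B$, over $l_B$ and in dimension $d-1$, with the pair $(z_B,0)$. The non-degeneracy required is that of $[\theta_B]$. We obtain generators $V'\oplus l_Bz_B$ of $B$ in normal form.

Now apply Proposition 4 to $B\subset A$. By Lemma 1(a), the resulting morphism $\gamma\colon B\to\Gamma$ is standard. By (F1), it is weakly equivalent to $f$.

**Standard implies Calabi–Yau.** For a standard morphism, the pair $(z_A,z_B)$ is admissible, with $\mu=\eta$ and $\mu_B=\eta_B$. The differentials of $E_\Pi$ and $E_\Gamma$ vanish. The map $\phi$ is the identity on $l_B\oplus\Sigma F$ and zero on $\Sigma(R\oplus l_Bz_B)$. Omitting shifts and signs, we get
$$H(E_\Gamma)=\bar l\oplus\bar lz_A\oplus N\oplus l_B\oplus F,\qquad H(\operatorname{cone}\phi)=\bar lz_A\oplus\bar l\oplus N\oplus l_Bz_B\oplus R,$$
$$\Theta=1\otimes z_A+z_A\otimes1+\eta+1\otimes z_B+\rho.$$
The five terms pair the five summands non-degenerately, in the order written. Likewise $\theta_B=1\otimes z_B+z_B\otimes1+\eta_B$ is non-degenerate. Lemma 3 gives a relative $d$-Calabi–Yau structure.

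**The kernel.** By (F4) and the description of $\phi$ just given,
$$K(\gamma)=R\oplus l_Bz_B\ \subset\ \Sigma^{-1}l_B\oplus F\oplus R\oplus l_Bz_B.$$
This subspace has half the total dimension. Its annihilator in $\operatorname{Ext}^*_\Pi(l_B,l_B)$ is the image of restriction, so it is closed under products. The annihilator vanishes in degree $d-1$, because $l_Bz_B\subset K(\gamma)$. The Serre pairing factors through the product into $\operatorname{Ext}^{d-1}$, so the annihilator is isotropic. Having half the dimension, it is Lagrangian, and hence so is $K(\gamma)$.

Finally, $2-d\le\frac{3-d}2$. So $K(\gamma)$ lies in degrees $\le\frac{3-d}2$ if and only if $R$ does. By §3, this holds exactly when $\gamma$ is a Ginzburg–Lazaroiu morphism. This proves Theorem B, and with it Theorem A. ∎

**Example.** Theorem B covers morphisms that Theorem A does not. Take $d=4$, $l=l_B=k$, $N=0$ and $F=kx$ with $|x|=-1$, so that $R=ky$ with $|y|=0$. The potentials $w_B=y^3$ and $w_A=0$ satisfy (4). The resulting morphism is relative $4$-Calabi–Yau, and $K(\gamma)$ contains $y$, which has degree $0>-\frac12$.
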